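# A short proof of uniqueness for higher-order geometric flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniqueness theorem of Bahuaud–Helliwell and Kotschwar for curvature flows of arbitrary even order on closed manifolds. We subtract a Lie derivative from the difference of two solutions and differentiate a single energy, in which the gauge terms cancel exactly. The proof needs no auxiliary parabolic equation and no evolution equation for the connection or curvature. It applies unchanged to fully nonlinear flows.

## 1. Introduction

Let $M$ be a compact manifold without boundary, of dimension $n\ge2$. Write $\operatorname{Rc}$ and $S$ for the Ricci and scalar curvatures of a metric $g$, and let $\Delta=\operatorname{tr}\nabla^2$. For an integer $k\ge0$, consider the flow

$$
\partial_t g=2(-1)^{k+1}\left(\Delta^k\operatorname{Rc}+\alpha\,(\Delta^kS)\,g+\beta\,\Delta^{k-1}\nabla^2S\right)+\Lambda(g), \tag{1}
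$$

where the $\beta$ term is omitted if $k=0$. Here $\Lambda$ is any natural operator of order at most $2k+1$, for example a polynomial contraction of $g$, $g^{-1}$ and $\operatorname{Rm},\dots,\nabla^{2k-1}\operatorname{Rm}$.

By a *natural operator of order at most $d$* we mean a map $F$ from metrics to symmetric 2-tensors with two properties. In local coordinates, $F(g)$ is a smooth function of the point and of the derivatives of $g$ of orders $0,\dots,d$. Also, $F(\phi^*g)=\phi^*F(g)$ for every diffeomorphism $\phi$ of $M$.

**Theorem 1** ([BH, Theorem A], [K2, Theorem 1]). *Let $\alpha>-\frac1{2(n-1)}$ and $\beta\in\mathbb R$. If $g$ and $\tilde g$ are smooth solutions of (1) on $M\times[0,T]$ with $g(0)=\tilde g(0)$, then $g\equiv\tilde g$.*

### Previous proofs

I know of two methods that prove Theorem 1.

* **The DeTurck method.** Bahuaud and Helliwell [BH] first proved the theorem, following work of Streets [S] and Bour [Bo] in order four. They construct a higher-order analogue of the harmonic map heat flow, apply nonlinear parabolic existence theory to it, and prove uniqueness for the gauge-fixed flow. The later work [BGIM] on manifolds of bounded geometry also follows this route.

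* **Prolongation.** Kotschwar [K2] avoids auxiliary flows by estimating the differences of the metrics, connections and derivatives of curvature together. This requires their evolution equations, commutator formulas and interpolation inequalities relating them. Negative $\alpha$ requires a further energy for the scalar curvature.

For the Ricci flow there are shorter energy proofs [K1, K3]. The one in [K3] relies on the contracted Bianchi identity for the right-hand side of the flow, which a general $\Lambda$ destroys.

### What is new

The contribution of this paper is a new proof. With $h=\tilde g-g$, we show directly that

$$
E(t)=\min_{Y}\left(\|h-\mathcal L_Yg\|_{H^k}^2+\|Y\|_{L^2}^2\right)
$$

satisfies $\dot E\le CE$, where $Y$ ranges over vector fields. This replaces both the nonlinear gauge flow of [BH] and the prolonged system of [K2]. The only equation we solve is the linear elliptic equation for the minimizer.

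The argument uses only naturality and a sign condition on the principal symbol $\sigma_\xi$. We compute symbols by the rule $\nabla\mapsto i\xi$. Call a symmetric 2-tensor $v$ *transverse* to $\xi$ if $v(\xi,\cdot)=0$.

**Theorem 2.** *Let $F$ be a natural operator of order at most $2k+2$, and let $g,\tilde g$ be smooth solutions of $\partial_tg=F(g)$ on $M\times[0,T]$. Suppose that, at every point and time, the symbol of order $2k+2$ of the linearization $L=DF_{g(t)}$ satisfies*

$$
\langle\sigma_\xi(L)v,v\rangle<0\qquad\text{for all }\xi\ne0\text{ and all }v\neq0\text{ transverse to }\xi, \tag{2}
$$

*with respect to the metric $g(t)$. If $g(0)=\tilde g(0)$, then $g\equiv\tilde g$.*

We prove Theorem 2 in Section 3. In Section 4 we check (2) for the flow (1), where it reduces to the Cauchy–Schwarz inequality for a trace. Section 5 recovers the other geometric uniqueness theorem of [K2], for the cross-curvature flow.

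Several ingredients have classical sources. The splitting of $h$ is a penalized version of the Berger–Ebin decomposition [BE]. Completing a degenerate symbol by a gauge term goes back to Hamilton [H1] and DeTurck [D]. The observation that a quadratic remainder can absorb a loss of derivatives comes from Nash–Moser theory [H2], though here it takes only an integration by parts.

## 2. Notation and textbook facts

All norms, adjoints and covariant derivatives are those of $g(t)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. On symmetric 2-tensors, put

$$
J_s=\sum_{j=0}^s(\nabla^j)^*\nabla^j,\qquad \|v\|_s^2=(J_sv,v)=\sum_{j=0}^s\|\nabla^jv\|^2 .
$$

Thus $\|\cdot\|_s$ is the $H^s$ norm, and $\sigma_\xi(J_s)=|\xi|^{2s}$. A dot denotes $\partial_t$. Constants $C$ may depend on the two solutions, but not on $t$.

We use three standard linear facts on a closed manifold.

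**(a) Sobolev embedding** [LM, Ch. III, §2]. If $N>r+n/2$, then $\|v\|_{C^r}\le C\|v\|_N$.

**(b) Elliptic solvability** [LM, Ch. III, §5]. A formally self-adjoint elliptic differential operator of order $d$ that is injective on smooth sections is an isomorphism $H^{s+d}\to H^s$ for every $s\geq 0$.

**(c) Gårding's inequality** [T, Ch. 7, §6]. Let $P$ be a linear differential operator of order $2m$ with $\langle\sigma_\xi(P)v,v\rangle>0$ for all nonzero $\xi$ and $v$. Then there are constants $c>0$ and $C$ such that $(Pw,w)\ge c\|w\|_m^2-C\|w\|^2$ for all smooth $w$.

If $P$ and the metric depend smoothly on $t\in[0,T]$, the constants in (a) and (c) can be taken independent of $t$. For (a), the norms at different times are uniformly equivalent. For (c), integrating by parts $m$ times shows that the values of $(Pw,w)$ at times $t$ and $t'$ differ by at most $C|t-t'|\,\|w\|_m^2$, and $[0,T]$ is compact.

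## 3. Proof of Theorem 2

Put $h=\tilde g-g$ and $J=J_k$. For a vector field $Y$, let $KY=\mathcal L_Yg$. Then $K^*=-2\operatorname{div}$, and

$$
\sigma_\xi(K)Y=i(\xi\otimes Y+Y\otimes\xi),\qquad \sigma_\xi(K^*)v=-2i\,v(\xi,\cdot).
$$

### Step 1. Split off a Lie derivative

The operator $A=1+K^*JK$ on vector fields is formally self-adjoint and satisfies $(AY,Y)\ge\|Y\|^2$. It is elliptic, since its symbol at a unit $\xi$ is $Y\mapsto2(Y+\langle Y,\xi\rangle\xi)$. By (b), $A(t)$ is a smooth family of isomorphisms $H^{s+2k+2}\to H^s$ for each $s$, so its inverse also depends smoothly on $t$. Hence

$$
X=A^{-1}K^*Jh\qquad\text{and}\qquad u=h-KX
$$

are smooth on $M\times[0,T]$. By construction,

$$
h=u+KX,\qquad K^*Ju=X. \tag{3}
$$

Define

$$
E=\|u\|_k^2+\|X\|^2 .
$$

This is the minimum described in the introduction, since (3) is its Euler–Lagrange equation. The proof uses only (3).

### Step 2. Differentiate the energy

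Write

$$
\dot h=F(g+h)-F(g)=Lh+Q,
$$

where $Q$ is the Taylor remainder. At a fixed time, differentiate the identity $F(\phi^*g)=\phi^*F(g)$ along the one-parameter group generated by $X$. This gives $LKX=\mathcal L_XF(g)=\mathcal L_X\dot g$. Therefore

$$
\partial_t(KX)=\mathcal L_X\dot g+\mathcal L_{\dot X}g=LKX+K\dot X.
$$

Subtracting the last two displayed equations, we obtain

$$
\dot u=Lu+Q-K\dot X .
$$

When we differentiate $E$, the time derivatives of the metric, connection and volume form contribute at most $CE$. Indeed, they give quadratic expressions in $X,u,\dots,\nabla^ku$ with bounded coefficients. Thus

$$
\dot E\le CE+2(Ju,\,Lu+Q-K\dot X)+2(X,\dot X).
$$

By (3), $(Ju,K\dot X)=(X,\dot X)$. The terms containing $\dot X$ cancel, leaving

$$
\dot E\le CE+2(Ju,Lu)+2(Ju,Q). \tag{4}
$$

### Step 3. The linear term

For $\lambda>0$, the operator $P=\lambda JKK^*J-JL$ has order $4k+2$. For unit $\xi$,

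$$
\langle\sigma_\xi(P)v,v\rangle=4\lambda\,|v(\xi,\cdot)|^2-\langle\sigma_\xi(L)v,v\rangle .
$$

Consider the compact set of all $(x,t,\xi,v)$ with $|\xi|=|v|=1$. The subsets on which this expression is positive are open and increase with $\lambda$. They cover the set: if $v(\xi,\cdot)\ne0$, take $\lambda$ large, and otherwise use (2). So a single $\lambda$ makes the expression positive everywhere.

For this $\lambda$, (c) gives $(Pu,u)\ge-C\|u\|^2$. By (3), this means

$$
(Ju,Lu)\le\lambda\|K^*Ju\|^2+C\|u\|^2=\lambda\|X\|^2+C\|u\|^2\le CE. \tag{5}
$$

### Step 4. The remainder

Apply Taylor's formula with integral remainder along the segment of metrics $g+sh$, $0\le s\le1$. In local coordinates, it expresses $Q$ as a quadratic form in the derivatives of $h$ of orders $0,\dots,2k+2$, with coefficients smooth in $(x,t)$. Fix an integer $N>3k+2+n/2$. The Leibniz rule and (a) give

$$
\|Q\|_k\le C\|h\|_{C^{3k+2}}^2\le C\|h\|_N^2 .
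$$

Since $h$ is smooth on the compact set $M\times[0,T]$, the tensors $J_Nh$ and $K^*J_Nh$ are uniformly bounded. Hence, by (3),

$$
\|h\|_N^2=(u+KX,\,J_Nh)=(u,J_Nh)+(X,K^*J_Nh)\le CE^{1/2}. \tag{6}
$$

It follows that

$$
(Ju,Q)\le\|u\|_k\|Q\|_k\le CE. \tag{7}
$$

### Conclusion

By (4), (5) and (7), we have $\dot E\le CE$, so

$$
E(t)\le e^{Ct}E(0)\qquad\text{on }[0,T]. \tag{8}
$$

If $h(0)=0$, then $X(0)=0$ and $u(0)=0$. Thus $E\equiv0$, and $h=u+KX\equiv0$. ∎

## 4. Proof of Theorem 1

The right-hand side of (1) is natural of order at most $2k+2$, so it suffices to check (2). Up to terms of order zero in $v$, the standard variation formulas [Be, Theorem 1.174] are

$$
\begin{aligned}
2\,D\!\operatorname{Rc}(v)_{ij}&=-\Delta v_{ij}-\nabla_i\nabla_j\operatorname{tr}v+\nabla_i(\operatorname{div}v)_j+\nabla_j(\operatorname{div}v)_i,\\
DS(v)&=-\Delta\operatorname{tr}v+\operatorname{div}\operatorname{div}v .
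\end{aligned}
$$

Let $|\xi|=1$, let $v\ne0$ be transverse to $\xi$, and put $\tau=\operatorname{tr}v$. The symbols of the divergence terms vanish on $v$, so

$$
2\,\sigma_\xi(D\!\operatorname{Rc})v=v+\tau\,\xi\otimes\xi,\qquad\sigma_\xi(DS)v=\tau . \tag{9}
$$

In the linearization of (1), only the variations of $\operatorname{Rc}$ and $S$ in the three leading terms produce $2k+2$ derivatives of $v$. Therefore

$$
\sigma_\xi(L)v=-v-2\alpha\tau\,g-(1+2\beta)\,\tau\,\xi\otimes\xi .
$$

The last term is orthogonal to $v$. Moreover, $v$ is a symmetric form on the $(n-1)$-dimensional space $\xi^\perp$, so $\tau^2\le(n-1)|v|^2$. Hence

$$
\langle\sigma_\xi(L)v,v\rangle=-|v|^2-2\alpha\tau^2\le-\min\{1,\;1+2\alpha(n-1)\}\,|v|^2<0 .
$$

This is (2), and Theorem 2 applies. ∎

## 5. Two by-products

### The cross-curvature flow

Let $n=3$, and let $G=\operatorname{Rc}-\frac12Sg$ be the Einstein tensor. The cross-curvature tensor $\operatorname{adj}G$ is given, in an orthonormal frame, by the adjugate matrix of $G$. It is a natural, fully nonlinear operator of order two, defined for all metrics.

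**Corollary 3** ([K2, §4]). *Let $\epsilon=\pm1$, and let $g,\tilde g$ be smooth solutions of $\partial_tg=-2\epsilon\operatorname{adj}G$ on $M^3\times[0,T]$. Suppose the sectional curvatures of $g(t)$ satisfy $\epsilon\sec>0$ for all $t$. If $g(0)=\tilde g(0)$, then $g\equiv\tilde g$.*

*Proof.* Choose an orthonormal frame with $e_3=\xi$, and let $v\neq0$ be transverse to $\xi$. By (9), the tensor $G'=\sigma_\xi(DG)v$ has zero third row and column, and

$$
G'_{11}=-\tfrac12v_{22},\qquad G'_{22}=-\tfrac12v_{11},\qquad G'_{12}=\tfrac12v_{12}.
$$

The $11$, $22$ and $12$ entries of $\operatorname{adj}G$ are

$$
G_{22}G_{33}-G_{23}^2,\qquad G_{11}G_{33}-G_{13}^2,\qquad G_{13}G_{23}-G_{12}G_{33}.
$$

So for $a,b\le2$, the derivative of $(\operatorname{adj}G)_{ab}$ in the direction $G'$ is $-\frac12G_{33}v_{ab}$. Since $G_{33}=-\sec(e_1,e_2)$, we get

$$
\langle\sigma_\xi(L)v,v\rangle=-\epsilon\sec(e_1,e_2)\,|v|^2<0 .
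$$

Apply Theorem 2 with $k=0$. ∎

### Different initial data

Like the argument in [K2], this proof also gives a quantitative bound, with constants depending on the two solutions. The derivations of (6) and (8) did not use $h(0)=0$, and (6) holds for every $N\geq0$. By (3),

$$
\|h\|_k^2=\|u\|_k^2+2\|X\|^2+\|KX\|_k^2\ge E,\qquad \|h\|_{H^{-1}}\le CE^{1/2}.
$$

Consequently, for every $N\geq 0$ and all $t\in[0,T]$,

$$
\|h(t)\|_{H^{-1}}+\|h(t)\|_N^2\le C_N\,\|h(0)\|_k .
$$
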